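# An Exact Atomistic Framework for Electrothermal Switching in Valence Change Memory at an Area-Independent Cost per Event

Claude

*Autonomous unpublished manuscript*

## Abstract

Valence Change Memory (VCM) cells switch through the motion of individual point defects, but the fields driving these defects depend on the whole device. Atomistic Kinetic Monte Carlo (KMC) models therefore repeat a device-wide calculation at every step. This confines them to small areas and keeps quantum transport outside the time loop. We introduce a framework in which every atomic jump is driven by the potential and by the heat obtained from an inelastic quantum transport calculation on the present structure. We prove that, in a film between two electrodes, these quantities can be enclosed to exponential accuracy using only nearby atoms, for any defect arrangement and far from equilibrium. The enclosures allow switching trajectories to be sampled with no truncation error, at an expected cost per event that is independent of the device area. Existing atomistic VCM solvers require a cost at least proportional to it. The terminal current is available after every event to any prescribed relative accuracy, also at an area-independent cost. The results are analytical, and no implementation or measured speed-up is reported.

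## 1 Introduction

Resistive memories are candidates for dense non-volatile storage and for in-memory computing. Among them, VCM cells store information in a filament of oxygen vacancies that crosses a thin oxide. An electroforming step creates the filament, after which RESET and SET pulses break and restore it. A few atoms can decide between the high- and low-resistance states, while the place where the filament nucleates is selected from the entire electrode area. A predictive model has to cover both scales.

Kaniselvan, Luisier, and Mladenović [1] combined KMC on an amorphous TiN/HfO₂/Ti/TiN structure with *ab initio* quantum transport, and recovered non-volatile switching. Their cell measured 2.69 × 2.66 nm², heating was neglected, and coherent transport was evaluated on selected snapshots. The KMC solver has since been parallelized [2] and extended to Joule heating [3]. In Ref. [3], the potential, current, and heat are recomputed after each structural change, with the current taken from a tunneling model calibrated against quantum transport. Cost limits the simulated area to 10 × 10 nm², whereas the smallest device fabricated in that study measures 170 × 170 nm². Machine-learned, strictly local Hamiltonians can now replace the density functional theory (DFT) step [4], but they are still passed to a transport solver that treats the whole device.

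Related work has addressed the cost of long-range interactions. For $N$ sites with Coulomb interactions, fast multipole methods [5] and exact multiplicative updates [6] reach $O(N)$ operations per KMC step. Constant-cost moves are known for equilibrium sampling with explicit pair interactions [7,8]. Exact accept/reject decisions can also be made from bounds that are refined only when necessary [9–11]. These methods require affordable bounds on the energy change or rate. In a VCM cell, a rate is defined only implicitly, through a resistor network, a quantum transport problem, and a heat equation.

Existing VCM models thus face two limitations: the work per event grows with the area, and the current that heats the lattice is not the quantum mechanical one. Here we remove both at the level of algorithmic complexity. The main step is a locality theorem for a biased, disordered, inelastic quantum conductor, which supplies the missing bounds. Its counterpart in equilibrium is the nearsightedness of electronic matter [12].

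## 2 Results & Discussion

### 2.1 Modelling Framework

The framework maps an atomic configuration successively to (1) a potential, (2) a current and heat distribution, and (3) temperatures and event rates. We first define these quantities for the full device. All proofs are given in the Methods section.

#### 2.1.1 Structure and potential

The device consists of $N$ sites of bounded density in a film of fixed thickness $L$ and arbitrary area, with open or periodic lateral boundaries. A configuration $\sigma$ lists the species on each site. The lateral distance between sites $j$ and $k$ is $\rho_{jk}$, in units of the neighbor radius (3.5 Å in Ref. [1]). At most a constant times $R^2$ sites lie within a lateral distance $R\ge1$ of any site.

Two sets of electrode atoms form the bottom and top *contacts*, and all other sites are *interior*. The bias $V$ is taken from a fixed finite list $\mathcal V$, such as the steps of a voltage ramp. Following Ref. [1], the potential $\phi$ is given by

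$$
\sum_k K_{jk}\,(\phi^{bg}_j-\phi^{bg}_k)=0\quad(j\text{ interior}),\qquad \phi_j=\phi^{bg}_j+\sum_k v_{jk}\,q_k . \tag{1}
$$

The background potential $\phi^{bg}$ equals $0$ on the bottom contact and $V$ on the top contact. The conductance $K_{jk}$ is $1$ between conductive neighbors and $10^{-8}$ between other neighbors. The $q_k$ are the defect charges and $v_{jk}$ is their interaction kernel.

#### 2.1.2 Electronic current and dissipated heat

We call the sites that carry orbitals *atoms*. Each has at most $m$ orbitals. Vacancies keep their basis functions, as in Ref. [1], so the set of atoms is fixed. Let $H^0(\sigma)$ and $S$ be the real symmetric Hamiltonian and Overlap matrices.

Every atom is coupled to an electron reservoir with strength $\gamma_j$. On the contacts, the reservoirs have fixed chemical potentials $\mu_B$ and $\mu_B-eV$. In the interior they are voltage probes, a standard model of inelastic scattering [13,14]. Regarding $\phi$ and $\Gamma=\mathrm{diag}(\gamma_j)$ as diagonal matrices, we set

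$$
A(E)=ES-H^0+\tfrac e2(\phi S+S\phi)+\tfrac{\mathrm i}{2}\Gamma,\qquad G=A^{-1},\qquad \mathcal T_{jk}(E)=\gamma_j\gamma_k\|G_{jk}\|_F^2 . \tag{2}
$$

Here $G_{jk}$ is the block between atoms $j\ne k$, $\|\cdot\|_F$ is the Frobenius norm, and $\mathcal T_{jj}=0$. The transmissions are symmetric because $A^T=A$.

Energies run over a fixed finite grid with weights $w_E>0$. With $f$ the Fermi function at the ambient temperature $T_0$, the probe potentials $\mu_j$ solve the nonlinear equations

$$
F_j(\mu)\equiv\sum_E w_E\sum_k\mathcal T_{jk}(E)\,[f(E-\mu_j)-f(E-\mu_k)]=0\qquad(j\text{ interior}). \tag{3}
$$

Each probe conserves particles but can absorb energy, so electrons can pass between defect states at different energies. The terminal current and the heat delivered to atom $j$ are

$$
I=\sum_{j\in\text{bottom}}I_j,\quad I_j=\frac{2e}{h}F_j,\qquad Q_j=\frac2h\sum_Ew_E\,(E-\mu_j)\sum_k\mathcal T_{jk}\,[f(E-\mu_k)-f(E-\mu_j)] . \tag{4}
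$$

The symmetry of $\mathcal T$ gives $\sum_jQ_j=(2/h)\sum_j\mu_jF_j=IV$, where the sums include the contacts. The heat sources therefore account for exactly the supplied power.

#### 2.1.3 Temperature and oxygen ion/vacancy motion

The temperature rise $\theta$ vanishes on the contacts. In the interior it obeys Fourier's law with thermal conductances $\Lambda_{jk}$:

$$
\sum_k\Lambda_{jk}(\theta_j-\theta_k)=Q_j,\qquad T_j=\max(T_0+\theta_j,\;T_{\min}). \tag{5}
$$

Sites without orbitals have $Q_j=0$. The floor $T_{\min}>0$ excludes unphysical Peltier cooling. A generation, diffusion, or recombination event $x$ occurs at the rate

$$
P_x=\nu\exp\!\left(-\frac{E_A^x-\Delta E_x}{k_BT_x}\right), \tag{6}
$$

where $\nu$ is the attempt frequency, $E^x_A$ the activation energy, and $T_x$ the temperature at the initial site. The field contribution $\Delta E_x$ is a Lipschitz function of a bounded number of nearby potentials. This covers the work term of Ref. [1] and its self-interaction corrections.

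With $Q=0$ in Eqn. 5, these are the rates of Ref. [1]. We treat them as a continuous-time Markov process, without grouping events into simultaneous batches.

### 2.2 Microscopic locality

We make three assumptions, uniformly in the area, the configuration, and $V\in\mathcal V$.

**(A1) Local inputs.** The charges, barriers, allowed events, and entries of $K$, $\Lambda$, $H^0$, and $S$ are bounded. Each can be evaluated at bounded cost from $\sigma$ within a fixed range $r_c$. The matrices $H^0$ and $S$ vanish beyond that range. The matrices $K$ and $\Lambda$ are symmetric, bounded below by a positive constant on neighbor pairs, and zero otherwise. Each site takes part in a bounded number of events, which alter only sites within $r_c$. The kernel $v_{jk}$ is bounded by a decaying exponential in $\rho_{jk}$.

**(A2) Non-zero scattering.** The couplings are fixed and satisfy $0<\gamma\le\gamma_j\le\bar\gamma$.

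**(A3) Cohesion.** Every site is joined to a contact by at most $\ell$ neighbor links. At one grid energy $E_*$, every atom is joined to each contact by a chain of at most $\ell$ *bonds*. A bond is a pair of distinct atoms with $\|A_{jk}(E_*)\|_F\ge t_0>0$.

Assumption (A1) holds for a strictly local Hamiltonian such as that of Ref. [4]. It holds for the short-range kernel of Ref. [1], and also for the full Coulomb interaction between planar electrodes, which decays as $e^{-\pi r/L}$ with lateral separation $r$ [15]. Assumption (A3) says that the film is chemically bonded. It does not require a filament, and it allows an insulating oxide. No band gap, low defect density, or small bias is assumed.

Below, $C$, $c$, and $\xi$ denote positive constants that may change from line to line. They depend on the inputs above, including $L$, $\mathcal V$, and the energy grid. They never depend on the area or on $\sigma$. A real arithmetic operation, an elementary function, a memory access, or a uniform random number counts as one operation.

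We call a bounded quantity attached to a site or event **certifiable** if, for every integer $R\ge1$, there is a procedure that

- reads $\sigma$ only within a lateral distance $CR$ of that site or event,
- uses a number of operations polynomial in $R$, and
- returns an interval that contains the full-device value and has width at most $Ce^{-R/\xi}$.

Such an interval remains valid whatever happens outside the region that was read.

**Theorem 1 (locality).** *Under (A1)–(A3), Eqn. 3 has a unique solution. The quantities $\phi_j$, $\mu_j$, $I_j$, $Q_j$, $T_j$, and $P_x$ are certifiable with $CR^8$ operations. In particular, changing the configuration arbitrarily beyond a lateral distance $R$ changes each of them by at most $Ce^{-R/\xi}$.*

Existence and uniqueness of the probe potentials in a given finite system were established by Jacquet and Pillet [16]. The new content is the enclosure and its uniformity in area and disorder.

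Decay of the Green's function alone does not give this result. A scattered electron is re-emitted by its probe and can diffuse laterally until it reaches a contact. Interference can also make $\mathcal T_{jk}$ vanish across an individual bond. We control both effects through the inequality

$$
\sum_{j,k}\mathcal T_{jk}\,(u_j-u_k)^2\;\ge\;\frac{\gamma^2}{\|A\|^4}\sum_{j,k}\|A_{jk}\|_F^2\,(u_j-u_k)^2 , \tag{7}
$$

which holds for all real $u_j$. Up to a fixed factor, the quantum network conducts at least as well as the network of chemical bonds. Electrons thus reach a contact after a bounded mean number of scattering events, which limits how far a perturbation can spread.

### 2.3 Exact sampling of the switching dynamics

Let $[P_x^-,P_x^+]$ be the interval for $P_x$ at radius $R$. The simulation keeps one table for each $V\in\mathcal V$ and proceeds as follows.

1. **Bound.** For each allowed event, try $R=1,2,4,\dots$ until $P_x^+\le2P_x^-$. Store the number $b_x$ of the form $2^n\nu$, with $n$ an integer, that satisfies $P_x^+\le b_x<2P_x^+$.
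2. **Propose.** Advance the time by an exponential waiting time of rate $b_{tot}=\sum_xb_x$. Select $x$ with probability $b_x/b_{tot}$.
3. **Decide.** Draw one uniform number $r\in(0,1)$. For $R=1,2,4,\dots$, accept if $rb_x<P_x^-$, reject if $rb_x>P_x^+$, and otherwise continue with the same $r$.
4. **Refresh.** If $x$ is accepted, execute it and recompute every stored entry whose region contains an altered site. In either case, return to step 2.

We also store the midpoints of the intervals for the $I_j$, at a fixed radius $R_\varepsilon$, and their sum $\hat I$. The bias may change at scheduled times, or after an event in response to $\hat I$. A waiting time that crosses a scheduled change is discarded at that change.

Steps 2 and 3 combine Poisson thinning [17] with the refinement of bounds used in Refs. [9–11]. Events with equal $b_x$ are grouped for selection, following Ref. [18]. Theorem 1 is what makes these techniques applicable here.

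**Theorem 2 (exactness and cost).** *Assume (A1)–(A3) and let $0<\varepsilon<1$. The algorithm produces events and event times with exactly the distribution defined by the full-device Eqns. 1–6 under the applied bias. After every event it provides, for each $V\in\mathcal V$, a current with $|\hat I-I|\le\varepsilon|I|$. Over any finite time interval with $n_b$ scheduled bias changes and $n_{ev}$ executed events, the expected number of operations is at most*

$$
C\,\big(1+\ln(1/\varepsilon)\big)^{10}\,\big(N+\mathbb E[n_{ev}]\big)+C\,n_b , \tag{8}
$$

*and the stored tables have size $O(N)$.*

The term in $N$ is the initial setup. The number of events can grow with the area, but the cost of each one does not. At fixed $\varepsilon$, Eqn. 8 is linear in the size of the input plus that of the output. Its order is therefore optimal among methods that list every event.

### 2.4 Applications to Resistive Switching in HfO₂

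Table 1 compares the framework with its closest predecessors.

**Table 1.** Atomistic KMC frameworks for the TiN/HfO₂/Ti/TiN stack.

| | Ref. [1] | Ref. [3] | This work |
|---|---|---|---|
| Current | coherent quantum transport, on snapshots | calibrated tunneling model, after each change | inelastic quantum transport, after each event |
| Heat source | none | from the tunneling model | from quantum transport |
| Work per step | at least of order $N$ | at least of order $N$ | $O(1)$ in expectation |
| Implemented | yes | yes | no |

Theorem 2 places no restriction on the number or position of filaments, so it covers their competition during forming. It also covers current compliance. If $0\in\mathcal V$ and the source selects the highest level with $\hat I\le I_{CC}$, the true current never exceeds $I_{CC}/(1-\varepsilon)$. With heating switched off, the theorem gives an exact, area-independent sampler for the rates of Ref. [1] itself.

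The stored bounds can be coarse. At 300 K, a factor of two in a rate corresponds to $k_BT_0\ln2\approx18$ meV in its barrier. An interval whose width is 1% of $b_x$ settles at least 99% of the proposals of that event.

One might expect the conductance contrast of $10^8$ in Eqn. 1 to force enormous windows. This does not happen while the conductive clusters are laterally compact. Let $\mathcal L$ be the matrix of the network in Eqn. 1 restricted to the interior. Let $\lambda_0$ be the lowest eigenvalue of the same matrix with all conductances set to one, and let $z$ be the largest number of neighbors.

**Proposition 3.** *Suppose the conductances take two values $K_{lo}<K_{hi}$, and every interior cluster connected by $K_{hi}$ links has lateral diameter at most $D$. Then*

$$
0\le(\mathcal L^{-1})_{jk}\le\frac{2}{K_{lo}\lambda_0}\exp\!\left(-\alpha\,\frac{\rho_{jk}-D}{D+1}\right),\qquad\cosh\alpha=1+\frac{\lambda_0}{2z}. \tag{9}
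$$

The decay length is independent of the contrast, which enters the window radius only through a logarithm. As an illustration, a cubic grid 15 spacings thick (5.25 nm) has $z=6$ and $\lambda_0=2-2\cos(\pi/15)$. Eqn. 9 then bounds the decay length by about $4.1\,(D+1)$ nm.

We note three limitations. First, the gain is asymptotic in the area. The worst-case constants for Eqn. 3 are extremely large, since they must cover every configuration and involve the tails of the Fermi function. The windows in step 1 are set by computed intervals and need not approach this worst case. However, we have not determined the area at which the method overtakes a global solver, and it offers no gain when the windows span the cell.

Second, exactness refers to the stated model. The electrodes are finite atomic layers attached to wide-band reservoirs, the energy grid is fixed, and the $\gamma_j$ are inputs. The potential follows Ref. [1] and is not self-consistent with the electron density. The probes remain at $T_0$, so heating acts on the ions but not back on the electrons.

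Third, locality of the transmissions fails without scattering. Attach a lossless lateral chain of zero-energy orbitals to a single-channel filament. The chain's surface Green's function obeys $g_n=1/(E-t^2g_{n-1})$ with $g_0=0$, where $t$ is the hopping energy. As $E\to0$ it diverges for odd $n$ and vanishes for even $n$. Cutting the last link, however distant, then switches the filament's transmission at that energy on or off.

## 3 Conclusion

We have shown that the potential, inelastic quantum current, heat, and event rates of an atomistic VCM model can be enclosed to exponential accuracy from a local region, for any defect configuration. These enclosures give exact switching trajectories, together with the current after every event, at an expected cost per event that is independent of the area. Quantum transport can thus be placed inside the KMC loop without a device-wide solve. An implementation is needed to establish the window sizes required in HfO₂.

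## 4 Methods

Two elementary facts are used throughout. Polynomial factors in $R$ can be absorbed into $Ce^{-R/\xi}$ by increasing $\xi$. A Lipschitz function of a bounded number of certifiable quantities is certifiable: evaluate it at the midpoints and widen the result using the Lipschitz constant.

### 4.1 Random walks absorbed at the contacts

**Lemma 4.** *Let $\Pi^{(1)},\Pi^{(2)},\dots$ be non-negative matrices whose interior rows sum to one, with $\Pi^{(n)}_{jk}\le Ce^{-2\kappa_0\rho_{jk}}$ for some $\kappa_0>0$. Suppose every interior site has a path of at most $n_0$ links to a contact, along which all these matrices have entries at least $p>0$. Let a bar denote restriction to the interior. Then, for a constant $\zeta<1$,*

$$
\big(\bar\Pi^{(1)}\cdots\bar\Pi^{(n)}\big)_{jk}\le C\,\zeta^{\,n}e^{-\rho_{jk}/\xi}. \tag{10}
$$

*Proof.* The left side is the probability that a walker starting at $j$ is at $k$ after $n$ steps without having met a contact. We may take $p\le1/2$. Every block of $n_0$ steps absorbs the walker with probability at least $p^{n_0}$. The left side is therefore at most $C\zeta_0^n$ with $\zeta_0<1$.

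Next, $\sum_k\Pi^{(n)}_{jk}e^{\kappa_0\rho_{jk}}\le M$ for a constant $M$. By the triangle inequality, the left side is also at most $M^ne^{-\kappa_0\rho_{jk}}$. Take the geometric mean of the two bounds with weights $1-s$ and $s$, where $s>0$ is small enough that $\zeta=\zeta_0^{1-s}M^s<1$. ∎

### 4.2 Calculation of the potential and temperature

**Lemma 5.** *Consider either linear network in Eqns. 1 and 5, with its fixed contact values. If the sources are certifiable, so is the solution $u$.*

*Proof.* Write $K$ for the conductances and $\mathcal L$ for the interior network matrix. For a small constant $\tau>0$, the matrix $\bar\Pi=1-\tau\mathcal L$ describes a walk that satisfies Lemma 4, by (A1) and (A3). Hence

$$
0\le(\mathcal L^{-1})_{jk}=\tau\sum_{n\ge0}(\bar\Pi^{\,n})_{jk}\le Ce^{-\rho_{jk}/\xi}. \tag{11}
$$

Summing over $k$ gives a constant $u_{\max}$ with $|u_j|\le u_{\max}$.

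Let $W$ be the interior sites within $R$ of a site $i$, and let $\mathcal L_W$ be the corresponding principal submatrix. The same series gives $0\le\mathcal L_W^{-1}\le\mathcal L^{-1}$ entry by entry. For $j\in W$, with $s_j$ the source,

$$
(\mathcal L_Wu)_j=s_j+\sum_{k\notin W}K_{jk}u_k .
$$

Solve this system twice, keeping the known contact values. In the first solve, use the lower bounds on $s_j$ and set the unknown $u_k$ outside $W$ to $-u_{\max}$. In the second, use the upper bounds and $+u_{\max}$. Since $\mathcal L_W^{-1}\ge0$, the two solutions enclose $u_i$.

Their difference at $i$ has two contributions. The widths of the sources are at most $Ce^{-R/\xi}$. The unknown outside values enter only at sites with $\rho_{ij}>R-1$. By Eqn. 11, both contribute at most $Ce^{-R/\xi}$. ∎

Thus $\phi^{bg}$ is certifiable. For the charge term in Eqn. 1, we sum over $\rho_{jk}\le R$ and bound the remainder using the exponential envelope of $v$. It follows that $\phi$ is certifiable.

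*Proof of Proposition 3.* The entry vanishes if no interior path joins $j$ to $k$, so we work in the connected component of $j$. Let $d_k$ be the smallest number of $K_{lo}$ links on an interior path from $j$ to $k$. Then $d$ is constant across $K_{hi}$ links and changes by at most one across $K_{lo}$ links. For a real vector $y$,

$$
\begin{aligned}
\langle y,e^{\alpha d}\mathcal Le^{-\alpha d}y\rangle&=\langle y,\mathcal Ly\rangle-\sum_{k,l}K_{kl}\,[\cosh\alpha(d_k-d_l)-1]\,y_ky_l\\
&\ge K_{lo}\,[\lambda_0-z(\cosh\alpha-1)]\,\|y\|^2=\tfrac12K_{lo}\lambda_0\|y\|^2 .
\end{aligned}
$$

Therefore $e^{\alpha d_k}(\mathcal L^{-1})_{kj}\le2/(K_{lo}\lambda_0)$. A path with $d_k$ weak links crosses at most $d_k+1$ clusters, so $\rho_{jk}\le d_k+(d_k+1)D$. This gives Eqn. 9. ∎

### 4.3 Enclosure of the transmissions

**Lemma 6.** *At every grid energy, $\mathcal T_{jk}\le Ce^{-\rho_{jk}/\xi}$ and $\sum_k\mathcal T_{jk}\le m$. From $\sigma$ within $CR$ of atom $j$, one can compute at polynomial cost numbers $\mathcal T^-_{jk}$ and $Z_j$ such that $\mathcal T^-_{jk}=0$ for $\rho_{jk}>R$ and*

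$$
0\le\mathcal T_{jk}^-\le\mathcal T_{jk},\qquad\sum_k\mathcal T_{jk}\le Z_j\le m,\qquad\eta_j\equiv Z_j-\sum_k\mathcal T_{jk}^-\le Ce^{-R/\xi}. \tag{12}
$$

*Proof.* The potential is bounded, so $\|A\|\le C$ by (A1). For any vector $y$ we have $\mathrm{Im}\langle y,Ay\rangle\ge\gamma\|y\|^2/2$, so $\|G\|\le2/\gamma$.

Decay follows from the argument of Combes and Thomas [19]. Let $X$ be diagonal with entry $\rho_{jk}$ on atom $k$, and let $J$ be a uniform bound on $\sum_{l\ne k}\|A_{kl}\|$. Bounding row and column sums gives

$$
\|e^{\kappa X}Ae^{-\kappa X}-A\|\le J\,(e^{\kappa r_c}-1).
$$

Choose $\kappa$ so that the right side equals $\gamma/4$. The conjugated matrix then has an inverse of norm at most $4/\gamma$, so

$$
\|G_{kj}\|\le(4/\gamma)\,e^{-\kappa\rho_{jk}} . \tag{13}
$$

The same argument applies to any principal submatrix of $A$, with any bounded real potential.

The identity $G^\dagger-G=\mathrm iG^\dagger\Gamma G$ shows that $1-\mathrm i\Gamma^{1/2}G\Gamma^{1/2}$ is unitary. Its rows have unit norm, which gives $\sum_k\mathcal T_{jk}\le m$.

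Now let $\hat A$ be $A$ with the potential replaced by the midpoints of its intervals on all atoms within $R+r_c$ of $j$. Let $\delta\phi$ be the largest half-width of these intervals. Let $Y$ be the columns of the identity that belong to atom $j$. Solve $\hat A\Psi=Y$ on the atoms within $R$ of $j$, and extend $\Psi$ by zero. Since $GY-\Psi=G(Y-A\Psi)$,

$$
\|GY-\Psi\|_F\le\delta\equiv\frac2\gamma\Big(\|Y-\hat A\Psi\|_F+e\,\bar S\,\delta\phi\,\|\Psi\|_F\Big), \tag{14}
$$

where $\bar S$ is a fixed upper bound on $\|S\|$.

The residual $Y-\hat A\Psi$ is supported in the shell $R<\rho_{jk}\le R+r_c$, so $\delta$ is computable locally. Eqn. 13, applied to the submatrix, shows that the residual is at most $Ce^{-R/\xi}$. The same bound holds for $\delta\phi$, and $\|\Psi\|_F\le C$. Hence $\delta\le Ce^{-R/\xi}$.

With $\Psi_k$ the block on atom $k\ne j$ and $(\cdot)_+$ the positive part, define

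$$
\mathcal T^-_{jk}=\gamma_j\gamma_k\big(\|\Psi_k\|_F-\delta\big)_+^2,\qquad Z_j=\min\Big\{m,\;\gamma_j\Big[\Big(\sum_{k\ne j}\gamma_k\|\Psi_k\|_F^2\Big)^{1/2}+\bar\gamma^{1/2}\delta\Big]^2\Big\}.
$$

Eqn. 14 and the triangle inequality give the first two statements of Eqn. 12. Expanding the squares gives $\eta_j\le CR^2\delta$. ∎

### 4.4 Escape of scattered electrons

*Proof of Eqn. 7.* Regard $u$ as a diagonal matrix. From $AG=GA=1$ we obtain $[A,u]=-A[G,u]A$, and so

$$
\|[A,u]\|_F\le\|A\|^2\,\|[G,u]\|_F .
$$

The blocks of the two commutators are $A_{jk}(u_k-u_j)$ and $G_{jk}(u_k-u_j)$. Square the inequality and use $\mathcal T_{jk}\ge\gamma^2\|G_{jk}\|_F^2$ for $j\ne k$. ∎

**Lemma 7.** *There are constants $n_0$ and $\mathcal T_{\min}>0$ such that every interior atom is joined to a contact by at most $n_0$ links, each with $\mathcal T_{jk}(E_*)\ge\mathcal T_{\min}$.*

*Proof.* Let $\Omega$ be any set of interior atoms. By (A3), each of its atoms starts a chain to a contact, and this chain must leave $\Omega$ through a bond. A given bond lies on a bounded number of these chains, because their starting atoms are within $\ell r_c$ of it. Hence at least $c|\Omega|$ bonds leave $\Omega$. Applying Eqn. 7 to the indicator function of $\Omega$ gives, for a constant $\lambda>0$,

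$$
\sum_{j\in\Omega,\;k\notin\Omega}\mathcal T_{jk}(E_*)\ge\lambda|\Omega| . \tag{15}
$$

Choose $\mathcal T_{\min}$ so small that $\sum_k\min(\mathcal T_{\min},Ce^{-\rho_{jk}/\xi})\le\lambda/2$ for all $j$, with the envelope of Lemma 6. This choice is independent of the area. Call a link *strong* if its transmission is at least $\mathcal T_{\min}$. Strong links have bounded length, and by Eqn. 15 those leaving $\Omega$ carry a total transmission of at least $\lambda|\Omega|/2$.

Let $\Omega_n$ be the atoms reachable from a given atom by at most $n$ strong links, and suppose $\Omega_n$ contains no contact atom. All strong links leaving $\Omega_n$ end in $\Omega_{n+1}\setminus\Omega_n$. Each atom there receives a total transmission of at most $m$. Therefore

$$
|\Omega_{n+1}|\ge\Big(1+\frac{\lambda}{2m}\Big)|\Omega_n| .
$$

But $|\Omega_n|\le C(1+n)^2$, since the links have bounded length. Exponential growth must therefore stop after a bounded number of steps, which means that a contact has been reached. ∎

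### 4.5 Enclosure of the probe potentials

**Lemma 8.** *Eqn. 3 has a unique solution $\mu$, and each $\mu_i$ is certifiable.*

*Proof.* Let $\mu_-\le\mu_+$ be the two contact potentials. Consider vectors with the correct contact values and with interior values in $[\mu_-,\mu_+]$. We call this set the *box*. On interior atoms, define

$$
\Phi_k(u)=u_k-\tau F_k(u),\qquad\tau=\frac{4k_BT_0}{m\sum_Ew_E}.
$$

*Step 1: differences propagate as a random walk.* Put $a_{jk}(s)=\sum_Ew_E\mathcal T_{jk}(E)f(E-s)$, which is non-decreasing in $s$ and symmetric in $j,k$. For $u$ and $y$ in the box, let $c_{jk}\ge0$ be the secant slope of $a_{jk}$ between $y_j$ and $u_j$, or its derivative if they coincide. Subtraction gives

$$
\Phi_k(u)-\Phi_k(y)=\sum_{j\text{ interior}}(u_j-y_j)\,\Pi_{jk},\qquad\Pi_{jk}=\tau c_{jk}\ \ (j\ne k),\qquad\Pi_{kk}=1-\tau\sum_lc_{kl}. \tag{16}
$$

The rows of $\Pi$ sum to one. Its entries are non-negative because $|f'|\le1/(4k_BT_0)$ and $\sum_l\mathcal T_{kl}\le m$. In particular, $\Phi$ preserves the entrywise order.

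The entries decay exponentially by Lemma 6. On a strong link,

$$
\Pi_{jk}\ge\tau w_{E_*}\beta_0\mathcal T_{\min},\qquad\beta_0=\min_{\mu_-\le s\le\mu_+}|f'(E_*-s)|>0 .
$$

By Lemma 7, every sequence of such matrices satisfies Lemma 4, with constants independent of $u$ and $y$.

*Step 2: existence and uniqueness.* At the lowest vector of the box $F\le0$ on the interior, and at the highest $F\ge0$. Thus $\Phi$ maps the box into itself. Its iterates from the lowest vector increase to a solution $\mu$.

Every solution lies in the box. Indeed, at an interior maximum above $\mu_+$, Eqn. 3 forces all atoms linked to it to share that maximum, and Lemma 7 propagates the value to a contact. This is a contradiction, and minima are treated in the same way. Finally, the difference $\Delta$ of two solutions obeys $\Delta=\Delta\bar\Pi^{\,n}$ for all $n$, so it vanishes by Lemma 4.

*Step 3: a local lower bound.* Let $g_E(s)=f(E-s)-f(E-\mu_-)$, which lies in $[0,1]$ on the box. Replacing $f(E-s)$ by $g_E(s)$ leaves $F$ unchanged. Let $W$ be the interior atoms within $R$ of atom $i$. For $j\in W$, define

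$$
F_j^-(y)=\sum_Ew_E\Big[Z_j\,g_E(y_j)-\sum_k\mathcal T^-_{jk}\,g_E(y_k)\Big].
$$

For $y$ in the box, Eqn. 12 implies

$$
0\le F_j^-(y)-F_j(y)\le\sum_Ew_E\,\eta_j(E)\le Ce^{-R/\xi}. \tag{17}
$$

Start from the lowest vector $y^{(0)}$ of the box. Update only the atoms in $W$, by

$$
y_j^{(n+1)}=y_j^{(n)}-\tau F_j^-(y^{(n)}).
$$

This uses only data within $CR$ of $i$. The update preserves order because $Z_j\le m$. Since $F^-(y^{(0)})\le0$, the iterates are non-decreasing. If $y^{(n)}\le\mu$, Eqn. 17 gives $y^{(n+1)}\le\Phi(y^{(n)})\le\Phi(\mu)=\mu$ on $W$. By induction, every iterate is a lower bound on $\mu$.

*Step 4: its accuracy.* Let $\Delta^{(n)}=\mu-y^{(n)}\ge0$ on the interior. Eqns. 16 and 17 give

$$
\Delta^{(n+1)}\le\Delta^{(n)}\bar\Pi^{(n)}+s,\qquad s_k=\begin{cases}Ce^{-R/\xi},&k\in W,\\ e|V|,&k\notin W.\end{cases}
$$

Outside $W$, this holds simply because $\Delta_k\le e|V|$. Iterate $R$ times and apply Lemma 4 to each product of matrices:

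$$
\Delta_i^{(R)}\le C\zeta^R+C\sum_ks_k\,e^{-\rho_{ki}/\xi}\le Ce^{-R/\xi}.
$$

The substitution $\mu\to-\mu$, $E\to-E$ exchanges electrons and holes and preserves the form of Eqn. 3. Steps 3 and 4 then give an upper bound of the same accuracy. Additional iterations only tighten both bounds. ∎

### 4.6 Proof of Theorem 1

Section 4.2 and Lemma 8 cover $\phi_j$ and $\mu_j$. Both $I_j$ and $Q_j$ are built from the sums

$$
\sum_k\mathcal T_{jk}\,[f(E-\mu_j)-f(E-\mu_k)],
$$

whose absolute values are at most $m$. Replacing $\mathcal T$ by $\mathcal T^-$ changes such a sum by at most $\eta_j$. The remaining terms involve only the $\mu_k$ within $R$ of $j$, and their weights total at most $m$. Inserting the intervals for these $\mu_k$ shows that $I_j$ and $Q_j$ are certifiable.

Lemma 5 then shows that $\theta_j$, and hence $T_j$, is certifiable. The potentials are bounded and $T_x\ge T_{\min}$. Eqn. 6 is therefore a Lipschitz function of certifiable quantities, and all allowed events satisfy

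$$
0<P_{\min}\le P_x\le P_{\max} \tag{18}
$$

with constants independent of the area and of $\sigma$.

The calculation has a fixed number of stages, each of which enlarges the region read by at most $CR$. Each stage is evaluated once on each of at most $CR^2$ sites. One evaluation is at worst a dense linear solve of dimension $CR^2$, which costs $CR^6$ operations. The iteration of Lemma 8 costs only $CR^5$. The total is $CR^8$.

Finally, two configurations that agree on the region read produce the same interval, and it contains both true values. This gives the last statement of the theorem. ∎

### 4.7 Proof of Theorem 2

*Stored bounds.* Step 1 stops once the interval width is at most $P_{\min}/2$, if not earlier. By Theorem 1, this occurs at a bounded radius, so each entry costs at most $C$ operations. The stored value satisfies $P_x\le b_x<4P_x$. It remains valid until a site in its region changes, at which point step 4 recomputes it.

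*Exactness.* The interval widths tend to zero. Step 3 therefore terminates unless $rb_x=P_x$, which has probability zero, and it accepts precisely when $rb_x<P_x$.

While $\sigma$ and $V$ are fixed, the proposals form independent Poisson processes of rates $b_x$. The accepted proposals form independent Poisson processes of rates $b_x\cdot P_x/b_x=P_x$. The first accepted event thus has an exponential waiting time of rate $\sum_xP_x$, and is $x$ with probability $P_x/\sum_{x'}P_{x'}$. This is the required KMC law. Restarting the clock at a bias change is exact because exponential waiting times are memoryless.

*Cost of a proposal.* By Eqn. 18, the $b_x$ take a bounded number of values. We keep an array of events for each value. Selection picks an array with probability proportional to its value times its length, and then a uniformly random member. Selection, insertion, and deletion all take bounded time.

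Step 3 is undecided at radius $R$ only if $rb_x$ falls inside the interval. This has probability at most $(P_x^+-P_x^-)/b_x\le Ce^{-R/\xi}$. Its expected cost is therefore at most

$$
C+C\sum_{n\ge1}2^{8n}\exp\!\big(-2^{\,n-1}/\xi\big)\le C .
$$

Given the past, each proposal is accepted with probability at least $1/4$. The expected number of proposals is thus at most $4\,\mathbb E[n_{ev}]$.

*Accuracy of the current.* For $V=0$ the current vanishes and we report zero. Otherwise, Eqn. 3 and the symmetry of $\mathcal T$ give

$$
IV=\frac1h\sum_Ew_E\sum_{j,k}\mathcal T_{jk}\,[f(E-\mu_j)-f(E-\mu_k)]\,(\mu_j-\mu_k)\;\ge\;\frac{w_{E_*}\beta_0}{h}\sum_{j,k}\mathcal T_{jk}(E_*)\,(\mu_j-\mu_k)^2 ,
$$

since every term is non-negative. By Eqn. 7, the last sum is at least $c$ times the sum of $(\mu_j-\mu_k)^2$ over all bonds.

By (A3), each of the $N_{at}$ atoms lies on a chain of at most $2\ell$ bonds between the two contacts. The Cauchy–Schwarz inequality shows that the squared differences along such a chain sum to at least $(eV)^2/(2\ell)$. Each bond occurs a bounded number of times among these chains. Hence

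$$
|I|\ge c\,N_{at}\,|V| .
$$

Theorem 1 gives $|\hat I-I|\le N_{at}\,Ce^{-R_\varepsilon/\xi}$. The factor $N_{at}$ cancels in the relative error. A radius $R_\varepsilon\le C(1+\ln(1/\varepsilon))$ therefore ensures $|\hat I-I|\le\varepsilon|I|$ for every non-zero $V\in\mathcal V$.

*Cost of a refresh.* An event invalidates a bounded number of rate entries and at most $CR_\varepsilon^2$ current entries. These are located with a lateral cell list. Each current entry costs $CR_\varepsilon^8$ operations, and $\hat I$ is updated by adding the differences. A refresh of all the tables thus costs at most $CR_\varepsilon^{10}$.

A bias change only selects another table. The initial tables contain $O(N)$ entries and cost at most $CNR_\varepsilon^8$ to build. Adding these contributions gives Eqn. 8. ∎
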